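\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\noise}{\mathsf{noise}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sq}{sq}

\title{The Sample Complexity of Testing Halfspaces\\ over Rotation-Invariant Distributions}
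\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of random examples needed to test halfspaces in $\bR^n$ over an unknown rotation-invariant distribution. For every dimension $n$ and every distance parameter $\epsilon<1/2$, it is
\[
\Theta\left(\min\left\{\frac{\sqrt n}{\epsilon^2},\ \frac{n^{3/4}}{\epsilon}\right\}\right).
\]
The previous bounds were $\widetilde O(\sqrt n\epsilon^{-7})$, due to Harms, and $\Omega(\sqrt{n/\log n})$, due to Balcan, Blais, Blum, and Yang. Our lower bound holds for the standard Gaussian, so it settles that case as well. In particular, testing is cheaper than learning by a factor of $\Omega(n^{1/4})$ however small $\epsilon$ is. For small $\epsilon$, the algorithm learns a coarse halfspace and uses it to reduce the variance of a reweighted center-of-mass statistic.
\end{abstract}

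\section{Introduction}

A halfspace labels a point $x\in\bR^n$ according to whether $\inn{w,x}$ exceeds a threshold $t$. Learning an unknown halfspace to error $\epsilon$ takes $\Theta(n/\epsilon)$ random examples, even when they are uniform on the sphere \cite{Lon95,BHMZ20}. Testing asks for less. An \emph{$\epsilon$-tester} receives examples $(x,f(x))$ with $x$ drawn independently from a distribution $\mu$. With probability at least $2/3$ it must accept if $f$ is a halfspace, and reject if $f$ is \emph{$\epsilon$-far} from all halfspaces, that is, if it disagrees with each of them on a set of measure at least $\epsilon$.

For arbitrary $\mu$, testing is as expensive as learning \cite{CFHPS26}. For the standard Gaussian and constant $\epsilon$, Balcan \emph{et al.}~\cite{BBBY12} showed that $O(\sqrt{n\log n})$ examples suffice and $\Omega(\sqrt{n/\log n})$ are necessary. Harms \cite{Har19} gave a tester that works for every unknown rotation-invariant (RI) distribution and uses $\widetilde O(\sqrt n\epsilon^{-7})$ examples. That bound improves on learning only when $\epsilon$ is larger than about $n^{-1/12}$. We find the optimal bound for all $n$ and $\epsilon$.

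\begin{theorem}\label{thm:upper}
For all $n\ge1$ and $\epsilon\in(0,1/2)$, there is an $\epsilon$-tester for halfspaces that works for every unknown RI distribution over $\bR^n$ and uses $O(\min\{\sqrt n/\epsilon^2,\ n^{3/4}/\epsilon\})$ random examples.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $n\ge1$ and $\epsilon\in(0,1/2)$, every $\epsilon$-tester for halfspaces over $\cN(0,I_n)$ uses $\Omega(\min\{\sqrt n/\epsilon^2,\ n^{3/4}/\epsilon\})$ random examples.
\end{theorem}

The constants are absolute, and nothing is assumed about the distribution of $\norm x$. Thus an unknown RI distribution costs only a constant factor more than the Gaussian. The two terms meet at $\epsilon=n^{-1/4}$, where the sample size is about $n$ and it becomes possible to learn a rough approximation of the halfspace. Repetition reduces the error probability to $\delta$ at the cost of a factor $O(\log(1/\delta))$; we do not try to optimize the dependence on $\delta$.

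Like its predecessors, our tester is built on the \emph{center of mass} $\bE[xf(x)]$. Harms showed that the norm of this vector is not enough for general RI distributions, and therefore tested many spherical shells separately and compared them in pairs. We instead weight each sphere by the reciprocal of the radius of its intersection with the separating hyperplane. A single comparison then handles all the spheres.

\begin{theorem}[Informal; see Section \ref{sec:centers}]\label{thm:gap}
Over any RI distribution, the weighted center of mass $\cc$ of $f$ has norm at most a quantity $P$ that depends only on the mean of $f$ on each sphere. Under one further inequality between such quantities, $f$ is $8\sqrt{P^2-\norm{\cc}^2}$-close to a halfspace on the spheres that receive weight.
\end{theorem}

\subsection{Related Work}

Matulef \emph{et al.}~\cite{MORS10} introduced the center-of-mass test, in the model where the tester may query $f$. Mossel and Neeman \cite{MN15} gave a different query algorithm for the Gaussian. Inequalities in the spirit of Theorem \ref{thm:gap} appear in \cite{MORS10,Eld15,Har19}. Estimating a squared norm from all pairs of examples is the method of \cite{BBBY12,Har19}; Kong and Valiant \cite{KV18} use related estimators to measure the fit of linear models. Our use of a pivot radius is adapted from \cite{Har19}.

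The closest recent upper bound is that of Chen \emph{et al.}~\cite{CDHNSY26}, who study the Gaussian in the relative-error model. Given an accurate estimate of the volume $p$ of $f$, their sample-based tester uses the larger of $O(\sqrt n/\epsilon^2+\log^2(1/p)/\epsilon^4)$ and the bound of \cite{Har19}. So the term $\sqrt n/\epsilon^2$ already appears in their Gaussian analysis. For arbitrary distributions, nearly linear lower bounds were proved in \cite{BFH21,CP22}, and the tight sample bound $\Theta(n/\epsilon)$ in \cite{CFHPS26}. Chen, Ferreira Pinto Jr., Harms, and Servedio \cite{CFHS26} show that $\Omega(n^{2/3})$ examples are needed for Gaussians whose unknown covariance is close to the identity. Hence Theorem \ref{thm:upper} does not survive even that relaxation of rotation invariance.

Several other ingredients have precedents. Working near a coarse halfspace is common in learning theory (e.g.~\cite{ABL17}), and one of our coarse halfspaces is the one-class support vector machine of \cite{SPSSW01}. Checking moment conditions on the sample is in the spirit of testable learning \cite{RV23}, and is used in \cite{CFHS26} to control the variance of a halfspace tester. Our lower bound for large $\epsilon$ refines the Gaussian comparison of \cite{BBBY12}, using noisy halfspaces like those of \cite{CFHS26}. For small $\epsilon$ we absorb noise into the normal vector through a pseudoinverse, a step that also occurs, for a different construction, in \cite{CFHPS26}.

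\section{Outline \& Sketch of the Algorithm}

Section \ref{sec:prelim} collects facts about spheres. In \S\ref{sec:centers} we define the \emph{deficit} $\Phi=P^2-\norm\cc^2$ and prove Theorem \ref{thm:gap}, which reduces testing to estimating $\Phi$ within a small multiple of $\epsilon^2$.

Consider first the Gaussian case. With $M$ examples, the natural estimate of $\Phi$ has variance about $1/M+n/M^2$. Now suppose we know a halfspace $h_0$ that is $\theta$-close to $f$. The center of mass of $h_0$ is known on each sphere, so only the contribution of $f-h_0$ has to be sampled. This lowers the variance to about $\theta^3/M+n\theta^2/M^2$. Learning $h_0$ costs $n/\theta$ examples, so the total is
\[
\frac n\theta+\frac{\theta^3}{\epsilon^4}+\frac{\theta\sqrt n}{\epsilon^2}\,.
\]
All three terms equal $n^{3/4}/\epsilon$ at $\theta=\epsilon n^{1/4}$. If this value is at least $1$, we skip the learning step.

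In \S\ref{sec:frame} we make this precise for every RI distribution. The algorithm \textsc{Frame-Tester} is given a \emph{frame}, which consists of $h_0$ and a radius below which the space is ignored. The variance bound requires certain moment conditions, which the algorithm checks on a sample. This makes it sound for every frame.

In \S\ref{sec:general} we find a frame in which a given halfspace is accepted. Small distance between $h_0$ and $f$ is not enough: on spheres where $f$ cuts off a very small cap, the normal vector has to be more accurate. We obtain this accuracy from the point nearest the origin in the convex hull of the positive examples.

Theorem \ref{thm:lower} is proved in \S\ref{sec:lower}, by adding noise to the labels near a random hyperplane.

\section{Preliminaries and Notation}\label{sec:prelim}

The two propositions of this section are proved in the appendix.

Functions are measurable and take values in $\{0,1\}$. We write $\norm\cdot$ for the Euclidean and operator norms, and $a_+=\max\{a,0\}$. The notation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Sample sizes are rounded up. We assume that $n$ is at least a large absolute constant $n_0$; smaller $n$ is treated in the proofs of the main theorems. Put
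\[
\theta=\min\{1,\epsilon n^{1/4}\},\qquad m=\theta\sqrt n/\epsilon^2=\min\{\sqrt n/\epsilon^2,\ n^{3/4}/\epsilon\}\,.
\]
Then
\begin{equation}\label{eq:params}
\theta\ge\epsilon,\qquad m\ge\frac1\epsilon,\qquad \frac{\theta^3}m\le\epsilon^4,\qquad \frac{n\theta^2}{m^2}=\epsilon^4,\qquad \theta m=n\ \text{ if }\theta<1\,.
\end{equation}

\begin{definition}[Halfspaces and Distance]
For a unit vector $w$ and $t\in\bR$, let $h_{w,t}(x)=\ind{\inn{w,x}>t}$. A \emph{halfspace} is a function $h_{w,t}$ or $1-h_{w,t}$. We write $\dist(f,g)=\bP_{x\sim\mu}[f(x)\ne g(x)]$.
\end{definition}

Open and closed halfspaces are pointwise limits of each other, so allowing both does not change the distance of a function to the class.

\subsection{Spheres and Rotation Invariance}

A distribution is \emph{rotation-invariant} if it is a mixture of uniform distributions on spheres centered at the origin, with radius $0$ allowed. We write $\bE_r,\bP_r,\dist_r$ for the sphere of radius $r$. Hyperplanes that miss the origin have measure zero. So if $f$ is a halfspace, then $f$ or $1-f$ agrees almost everywhere with some $h_{w,t}$ having $t\ge0$.

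\begin{definition}[Slice Parameters]
For $r>t\ge0$, define
\[
\rho_t(r)=\sqrt{\frac{r^2-t^2}{n-1}},\qquad L_t(r)=\frac t{\rho_t(r)},\qquad \ell_t(r)=\frac1{1+L_t(r)}\,.
\]
For a unit vector $w$ and $x$ uniform on the sphere of radius $r$, let $Z=(\inn{w,x}-t)/\rho_t(r)$. Let $g$ be the density of $Z$ and put $\sigma_t(r)=g(0)$. We omit $t$ and $r$ when they are clear.
\end{definition}

Note that $\rho$ and $\ell$ are nondecreasing in $r$. The point of this normalization is that $Z$ behaves near $0$ like a Gaussian of mean $-L$, however small the cap $\{Z>0\}$ is.

\begin{proposition}\label{prop:slice}
For $r>t\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $\sigma=\kappa_n(1-t^2/r^2)^{(n-2)/2}$, where $\kappa_n$ depends only on $n$. Also $\sigma\le1$ and $\sigma L\le1$.
\item[(b)] $g(z)\le\sigma e^{L|z|}$ for all $z$, $g(z)\le\sigma$ for $z\ge0$, and $g(z)\ge\sigma/3$ for $|z|\le\ell$.
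\item[(c)] $\bP_r[Z>0]\asymp\sigma\ell$, and $\bE_r[Z_+^j]\lesssim\sigma\ell^{j+1}$ for $j=1,2$.
\item[(d)] $\bE_r[h_{w,t}(x)\,x/\rho]=\sigma w$.
\end{enumerate}
\end{proposition}

\subsection{Halfspaces and Rotation Invariance}

The next proposition describes the region between two halfspaces.

\begin{proposition}\label{prop:wedge}
Let $r>t\ge0$, let $w,u$ be orthogonal unit vectors, and let $v=w\cos\gamma+u\sin\gamma$ with $\gamma\in(0,\pi]$. Put $Z=(\inn{w,x}-t)/\rho_t$ and $\xi=\inn{u,x}/\rho_t$.
\begin{enumerate}
\item[(a)] If $|s-t|\le\gamma\rho_t$, then
$\bE_r\big[(1+\xi^2+Z^2/\gamma^2)\,h_{w,t}\,(1-h_{v,s})\big]\lesssim\sigma_t\min\{\gamma,\ell_t\}$.
\item[(b)] $\dist_r(h_{w,t},h_{v,t})\asymp\sigma_t\min\{\gamma,\ell_t\}$.
\end{enumerate}
\end{proposition}

\subsection{Learning and Random Matrices}

We use two published results.

\begin{theorem}[\cite{BHMZ20}]\label{thm:svm}
For any distribution over $\bR^n$, any halfspace $f$, and any $\theta\in(0,1)$, the hard-margin support vector machine trained on $Cn/\theta$ or more examples is $\theta$-close to $f$ with probability at least $0.99$. Here $C$ is an absolute constant.
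\end{theorem}

The output is a halfspace. We view a constant output as a halfspace with infinite threshold.

\begin{theorem}[{\cite[Theorem II.13]{DS01}}]\label{thm:matrix}
Let $G$ be a $k\times d$ matrix of independent standard Gaussians, with $k\le d$, and let $a\ge0$. With probability at least $1-2e^{-a^2/2}$, all $k$ singular values of $G$ are within $\sqrt k+a$ of $\sqrt d$.
\end{theorem}

It follows that $\bE\norm G^2\lesssim k+d$ for all $k$ and $d$. The same bound holds when the rows are uniform on the sphere of radius $\sqrt d$: condition on the directions of the Gaussian rows and apply Jensen's inequality.

\section{Weighted Centers of Mass}\label{sec:centers}

Fix an RI distribution $\mu$ and a function $f$.

\begin{definition}[Frames]
A \emph{frame} is a triple $F=(v,s,r_0)$, where $v$ is a unit vector and $0\le s<r_0<\infty$. Its \emph{reference halfspace} is $h_0=h_{v,s}$ and its \emph{outer region} is $\mathcal O=\{x:\norm x\ge r_0\}$. On $\mathcal O$ we write $\rho,L,\ell,\sigma$ for the slice parameters with threshold $s$ and radius $\norm x$, and we put $\Delta=f-h_0$. We write $\bE_{\mathcal O}$ for the integral over $\mathcal O$ with respect to $\mu$, without conditioning.
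\end{definition}

\begin{definition}[Weighted Center and Deficit]
In a given frame, define
\[
\cc=\bE_{\mathcal O}[f(x)\,x/\rho],\qquad D=\bE_{\mathcal O}[\sigma],\qquad P=\bE_{\mathcal O}[\sigma+\Delta L],\qquad \Phi=P^2-\norm\cc^2\,.
\]
\end{definition}

All the integrands are bounded, because $r_0>s$. By Proposition \ref{prop:slice}(d), $D$ is the norm of the weighted center of $h_0$. The term $\Delta L$ corrects for the difference between the means of $f$ and $h_0$ on each sphere.

\textbf{Theorem \ref{thm:gap}.} \emph{For a unit vector $w$, let $Z_w=(\inn{w,x}-s)/\rho$ and $d_w=\bE_{\mathcal O}|f-h_{w,s}|$. Then}
\begin{align}
P-\inn{\cc,w}&=\bE_{\mathcal O}\big[\,|f-h_{w,s}|\cdot|Z_w|\,\big]\,,\label{eq:identity}\\
d_w^2&\le16(D+P)(P-\inn{\cc,w})\,.\label{eq:gap}
\end{align}
\emph{In particular $P\ge\norm\cc$, and if $D\le3P$ then $d_w\le8\sqrt\Phi$ for some $w$.}

\begin{proof}
Rotation invariance gives $\bE_{\mathcal O}[h_{w,s}L]=\bE_{\mathcal O}[h_0L]$. Since $Z_w=\inn{w,x}/\rho-L$, Proposition \ref{prop:slice}(d) yields
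\[
\bE_{\mathcal O}[h_{w,s}Z_w]=D-\bE_{\mathcal O}[h_0L]=P-\bE_{\mathcal O}[fL],\qquad
\bE_{\mathcal O}[fZ_w]=\inn{\cc,w}-\bE_{\mathcal O}[fL]\,.
\]
Subtracting proves \eqref{eq:identity}, because $(h_{w,s}-f)Z_w\ge0$ pointwise. The first equation also shows that $\bE_{\mathcal O}[fL]\le P$.

Fix $a>0$ and split the points of $\mathcal O$ where $f\ne h_{w,s}$ into four sets.
\begin{itemize}
\item Those with $|Z_w|>a$ have measure at most $(P-\inn{\cc,w})/a$, by \eqref{eq:identity}.
\item Those with $0<Z_w\le a$ have measure at most $aD$, by Proposition \ref{prop:slice}(b).
\item Those with $-a\le Z_w\le0$ and $aL\le1$ have measure at most $3aD$, for the same reason.
\item The rest have $f=1$ and $aL>1$, so their measure is at most $a\bE_{\mathcal O}[fL]\le aP$.
\end{itemize}
Hence $d_w\le4a(D+P)+(P-\inn{\cc,w})/a$, and optimizing $a$ proves \eqref{eq:gap}. Finally, choose $w$ with $\inn{\cc,w}=\norm\cc$. Then \eqref{eq:identity} gives $P\ge\norm\cc$, and if $D\le3P$ then $d_w^2\le64P(P-\norm\cc)\le64\Phi$.
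\end{proof}

\section{A Tester for a Given Frame}\label{sec:frame}

We estimate $\Phi$ under moment conditions, show how to check those conditions, and then combine the two steps. In this section and the next, $b=10^{-4}$.

\subsection{Estimating the Deficit}

On $\mathcal O$ define
\[
A=|\Delta Z_v|,\qquad Q=\sigma+\Delta L,\qquad Y=\Delta\cdot\frac{x-\inn{v,x}v}\rho\,.
\]
Outside $\mathcal O$, set $\sigma,L,\Delta,A,Q,Y$ to zero. All of these can be computed from the frame and the example $(x,f(x))$. We have $\bE Q=P$ by definition, $\bE A=P-\inn{\cc,v}$ by \eqref{eq:identity}, and $\bE Y=\cc-\inn{\cc,v}v$ by Proposition \ref{prop:slice}(d). Therefore
\begin{equation}\label{eq:bilinear}
\Phi=\bE[A]\cdot\bE[2Q-A]-\norm{\bE Y}^2\,.
\end{equation}
When $v$ is close to the normal vector of $f$, the factor $A$ is small, while $Q$ may be large. The following definition balances the two.

\begin{definition}[Regularity]
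A distribution of labelled examples is \emph{$\tau$-regular} in a frame if, for some \emph{scale} $\Gamma\in(0,\pi]$,
\begin{enumerate}
\item[(R1)] $\bE[A^2]\le\tau\Gamma^2$;
\item[(R2)] $\bE[\Gamma\sigma+|\Delta|(1+\Gamma^2L^2)]\le\tau$; and
\item[(R3)] $\bE[\inn{Y,u}^2]\le\tau$ for every unit vector $u$.
\end{enumerate}
We call $f$ regular if the distribution of $(x,f(x))$ is, and a sample regular if its empirical distribution is.
\end{definition}

\begin{algorithm}[H]
\caption{\textsc{Estimate-Deficit}$(\mu,f,F,M)$}
\begin{algorithmic}[1]
\State Draw two independent samples of size $M$, with empirical means $\widehat\bE_1,\widehat\bE_2$
\State $\widehat\Phi\gets\widehat\bE_1[A]\cdot\widehat\bE_2[2Q-A]-\inn{\widehat\bE_1Y,\widehat\bE_2Y}$
\State \Return $\widehat\Phi$, \ $\widehat D=\widehat\bE_1[\sigma]$, \ $\widehat P=\widehat\bE_1[Q]$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:estimate}
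For every $K\ge1$ there is $K'\ge1$ with the following property. If $f$ is $K\theta$-regular, $\bE|\Delta|\ge b\epsilon$, and $M\ge K'm$, then with probability at least $0.99$,
\[
|\widehat\Phi-\Phi|\le\epsilon^2/2000\qquad\text{and}\qquad|\widehat D-D|,\ |\widehat P-P|\le(D+P)/100\,.
\]
\end{lemma}

\begin{proof}
Let $\tau=K\theta$ and let $\Gamma$ be a scale for $f$. The variables $A$, $\Delta L$, and $Y$ vanish outside the set $\{\Delta\ne0\}$, which has measure at most $\tau$. By Cauchy--Schwarz,
\[
\bE A\le\tau\Gamma,\qquad\bE|\Delta L|\le\tau/\Gamma,\qquad\norm{\bE Y}\le\tau\,.
\]
Since $\sigma\le1$ and $\Gamma\le\pi$, each $V\in\{\sigma,Q,2Q-A\}$ satisfies $|\bE V|\lesssim\tau/\Gamma$ and $\bE V^2\lesssim\tau/\Gamma^2$.

By \eqref{eq:bilinear}, $\widehat\Phi$ is unbiased. With $V=2Q-A$, the variance of its first term is
\[
\frac{(\bE A)^2\Var V+(\bE V)^2\Var A}M+\frac{\Var A\,\Var V}{M^2}\lesssim\frac{\tau^3}M+\frac{\tau^2}{M^2}\,.
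\]
The covariance matrix $\Sigma$ of $Y$ has norm at most $\tau$, so the variance of the second term is
\[
\frac{2(\bE Y)^\top\Sigma\,(\bE Y)}M+\frac{\tr\Sigma^2}{M^2}\le\frac{2\tau^3}M+\frac{n\tau^2}{M^2}\,.
\]
By \eqref{eq:params}, $\Var\widehat\Phi\lesssim K^3\epsilon^4/K'$.

Inequality \eqref{eq:gap} with $w=v$ gives $D+P\ge b^2\epsilon^2/(16\tau\Gamma)$. The estimates $\widehat D$ and $\widehat P$ are unbiased, and their variances are
\[
O\left(\frac\tau{\Gamma^2M}\right)=O\left(\frac{\tau^3}{\epsilon^4M}\right)(D+P)^2=O\left(\frac{K^3}{K'}\right)(D+P)^2\,.
\]
For large $K'$, the lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Checking Regularity}

Regularity of a sample is easy to decide: find the largest $\Gamma\le\pi$ satisfying (R2), check (R1) at that scale, and compute an eigenvalue for (R3). A sample cannot rule out rare points with huge values, but such points can be relabelled.

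\begin{lemma}\label{lem:certify}
Let $\tau N\ge1$, and suppose that $N$ examples of $f$ form a $\tau$-regular sample with probability at least $0.01$. Then some $\tilde f$ with $\dist(f,\tilde f)\le31/N$ is $O(\tau)$-regular. The same holds with (R3) omitted from both the hypothesis and the conclusion.
\end{lemma}

\begin{proof}
Assign to each regular sample its largest scale, and let $\Gamma$ be a median of this value conditioned on regularity. Increasing the scale preserves (R1), and decreasing it preserves (R2). So each of (R1) and (R2) holds for the sample, at the fixed scale $\Gamma$, with probability at least $1/200$.

Put $V=\tau N$ and consider the nonnegative variables
\[
T_1=A^2/\Gamma^2,\qquad T_2=|\Delta|(1+\Gamma^2L^2),\qquad T_3=\Gamma\sigma,\qquad T_u=\inn{Y,u}^2\quad(\norm u=1)\,.
\]
For each such $T$, the sum over the sample is at most $V$ with probability at least $1/200$. Using $e^{-a}\le1-\frac12\min\{a,1\}$ for $a\ge0$, we obtain
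\[
\frac1{200e}\le\big(\bE e^{-T/V}\big)^N\le\exp\Big(-\frac N{2V}\,\bE\min\{T,V\}\Big)\,.
\]
Hence $\bE\min\{T,V\}\le13\tau$ and $\bP[T>V]\le13/N$. A sample satisfying (R3) has no point with $\norm Y^2>V$, so also $\bP[\norm Y^2>V]\le\ln(100)/N\le5/N$.

Let $\tilde f=h_0$ wherever one of $T_1,T_2,\norm Y^2$ exceeds $V$, and let $\tilde f=f$ elsewhere. (If (R3) is omitted, ignore $Y$.) Then $\dist(f,\tilde f)\le31/N$. At relabelled points $T_1,T_2,T_u$ become zero, so their new expectations are at most $13\tau$. The variable $T_3$ does not change. As $T_3\le\pi$ and $V\ge1$, we have $\bE T_3\le\pi\,\bE\min\{T_3,V\}\le13\pi\tau$.
\end{proof}

When $\theta=1$ we have too few examples to check (R3). We use instead that $r_0\ge2s$ implies $\rho^2\ge\frac34\norm x^2/n$ on $\mathcal O$. Consequently, for every $f$ and every unit vector $u$,
\begin{equation}\label{eq:auto}
r_0\ge2s\quad\Longrightarrow\quad\bE[\inn{Y,u}^2]\le4/3\,.
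\end{equation}

\subsection{The \textsc{Frame-Tester} Algorithm}

The following conditions on a frame will guarantee that a halfspace is accepted.

\begin{definition}[Good Frames]
Let $f=h_{w,t}$ with $t\ge0$, let $(v,s,r_0)$ be a frame, and let $\gamma$ be the angle between $v$ and $w$. The frame is \emph{$(K_0,c_0)$-good} for $f$ if:
\begin{enumerate}
\item[(G1)] $r_0>t$, and $|s-t|\le\frac1{100}\rho_t\min\{\gamma,\ell_t\}$ at every radius $r\ge r_0$;
\item[(G2)] $\bE_{\mathcal O}[\gamma\sigma_t(1+\gamma L_t)]\le K_0\theta$;
\item[(G3)] $\dist(h_{w,s},f)\le c_0\epsilon^2/\theta$;
\item[(G4)] $\bE|\Delta|\ge b\epsilon$; and
\item[(G5)] if $\theta=1$, then $r_0\ge2s$.
\end{enumerate}
\end{definition}

\begin{algorithm}[H]
\caption{\textsc{Frame-Tester}$(\mu,f,F,\epsilon)$}
\begin{algorithmic}[1]
\State $M\gets K_2m$; draw a sample $X$ of size $N=10^4M$
\If{$\theta<1$} \textbf{reject} unless $X$ is $K_1\theta$-regular
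\EndIf
\If{$\theta=1$} \textbf{reject} unless $r_0\ge2s$ and $X$ satisfies (R1), (R2) with $\tau=K_1$ at a common scale
\EndIf
\State $(\widehat\Phi,\widehat D,\widehat P)\gets\textsc{Estimate-Deficit}(\mu,f,F,M)$
\State \textbf{accept} if $\widehat D\le2\widehat P$ and $\widehat\Phi\le\epsilon^2/1000$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:frame}
For every $K_0\ge1$ there are constants $c_0>0$ and $K_1,K_2\ge2$ such that \textsc{Frame-Tester} satisfies the following for every RI distribution.
\begin{enumerate}
\item If $f=h_{w,t}$ with $t\ge0$ and $F$ is $(K_0,c_0)$-good for $f$, it accepts with probability at least $0.98$.
\item For every frame $F$, if $\bE_{\mathcal O}|f-h|\ge3\epsilon/4$ for all halfspaces $h$, it accepts with probability at most $0.02$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose $c_0$ and $K_1$ in terms of $K_0$. We then choose $K_2$ large enough for both applications of Lemma \ref{lem:estimate} below.

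\textbf{Completeness:} By (G1) and (G4), $\gamma>0$. We first compare the two thresholds. On $\mathcal O$ put $\delta=(s-t)/\rho_t$. Then
\[
\frac{\rho^2}{\rho_t^2}=1-\frac{2L_t\delta+\delta^2}{n-1},\qquad\frac\sigma{\sigma_t}=\Big(\frac\rho{\rho_t}\Big)^{n-2},\qquad L=(L_t+\delta)\frac{\rho_t}\rho\,.
\]
By (G1), $|\delta|\le1/100$ and $|2L_t\delta+\delta^2|\le1/50$. So the ratios $\rho/\rho_t$, $\sigma/\sigma_t$, and $\ell/\ell_t$ all lie in $[0.9,1.1]$, and
\begin{equation}\label{eq:close}
|s-t|\le\tfrac1{50}\,\rho\min\{\gamma,\ell\}\qquad\text{on }\mathcal O\,.
\end{equation}

\emph{Regularity of $f$.} Let $\Pi$ be a two-dimensional subspace containing $v$ and $w$, and let $u\in\Pi$ be a unit vector orthogonal to $v$. Define
\[
S=|\Delta|(1+\gamma^2L^2)+A^2/\gamma^2+\inn{Y,u}^2\,.
\]
The set $\{\Delta\ne0\}$ has two parts. Where $h_0=1$ and $f=0$, use the coordinates $Z,\xi$ of Proposition \ref{prop:wedge} based at $(v,s)$. There $A=Z$ and $|\inn{Y,u}|=|\xi|$. Where $f=1$ and $h_0=0$, use the coordinates $Z,\xi$ based at $(w,t)$. Rotating by $\gamma$ within $\Pi$ gives
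\[
\frac{|\inn{v,x}-s|}{\rho_t}\le Z+\gamma^2L_t+\gamma|\xi|+\gamma,\qquad\frac{|\inn{u,x}|}{\rho_t}\le\gamma(L_t+Z)+|\xi|\,.
\]
On each part, therefore, $S\lesssim(1+\gamma^2L_t^2)(1+\xi^2+Z^2/\gamma^2)$ in the corresponding coordinates. Proposition \ref{prop:wedge}(a) applies to both parts, by (G1) and \eqref{eq:close}. For $r\ge r_0$ it gives
\[
\bE_r[S]\lesssim(1+\gamma^2L_t^2)\,\sigma_t\min\{\gamma,\ell_t\}\le\gamma\sigma_t(1+\gamma L_t)\,.
\]
Integrating and using (G2),
\begin{equation}\label{eq:S}
\bE[S+\gamma\sigma]\lesssim K_0\theta\,.
\end{equation}
This proves (R1) and (R2) with $\Gamma=\gamma$ and $\tau=O(K_0\theta)$.

For (R3), write $Y=\inn{Y,u}u+Y'$ with $Y'\in\Pi^\perp$. If $\Delta\ne0$, then $\inn{v,x}>s$ or $\inn{w,x}>t$. So the component of $x$ in $\Pi^\perp$ has squared norm at most $(n-1)\max\{\rho^2,\rho_t^2\}$. By rotation invariance we can write $Y'=RU$, where $|R|\le2|\Delta|$, and $U$ is uniform on the sphere of radius $\sqrt{n-2}$ in $\Pi^\perp$ and independent of $(R,\Delta)$. Hence $\norm{\bE[YY^\top]}\le2\bE S+8\bE|\Delta|$, and $f$ is $O(K_0\theta)$-regular.

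\emph{Lines 2 and 3.} Suppose $\theta<1$. For the sample $X$,
\[
\Big\|\sum_iY_iY_i^\top\Big\|\le2\sum_iS_i+8\,\Big\|\sum_{i:\Delta_i\ne0}U_iU_i^\top\Big\|\,.
\]
Condition on the $\Delta_i$ and use the remark after Theorem \ref{thm:matrix}. The right side then has expectation $O(N\bE S+n)$, which is $O(K_0\theta N)$ because $n=\theta m\le\theta N$. By this bound, \eqref{eq:S}, and Markov's inequality, line 2 passes with probability at least $0.99$ when $K_1$ is a large absolute multiple of $K_0$. This choice does not depend on $K_2$. When $\theta=1$, the same conclusion for line 3 follows from \eqref{eq:S} and (G5).

\emph{Line 5.} By rotation invariance, $P-D=\bE_{\mathcal O}[(h_{w,t}-h_{w,s})L]$. By \eqref{eq:close} and Proposition \ref{prop:slice}(b),
\[
|P-D|\le\bE_{\mathcal O}\big[L\cdot(\ell/50)\cdot\sigma e^{1/50}\big]\le D/40\,.
\]
At points of $\mathcal O$ where $f\ne h_{w,s}$ we have $|Z_w|\le|s-t|/\rho\le\gamma$. So \eqref{eq:identity}, (G3), and \eqref{eq:S} give
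\[
\Phi\le2P(P-\inn{\cc,w})\le2P\gamma\cdot c_0\epsilon^2/\theta\lesssim c_0K_0\epsilon^2\,.
\]
Choose $c_0$ so that $\Phi\le\epsilon^2/2000$. Lemma \ref{lem:estimate} applies by (G4), and when its conclusion holds, line 5 accepts.

\textbf{Soundness:} If lines 2 and 3 pass with probability less than $0.01$, we are done. Otherwise Lemma \ref{lem:certify}, together with \eqref{eq:auto} when $\theta=1$, gives an $O(K_1\theta)$-regular function $\tilde f$ with $\dist(f,\tilde f)\le31/N\le\epsilon/4$. Thus $\bE_{\mathcal O}|\tilde f-h|\ge\epsilon/2$ for every halfspace $h$. This includes $h_0$, so Lemma \ref{lem:estimate} applies to $\tilde f$.

Run lines 4 and 5 on $\tilde f$, and suppose the conclusion of that lemma holds. Acceptance would imply $D\le3P$ and $\Phi\le3\epsilon^2/2000$ for $\tilde f$. Theorem \ref{thm:gap} would then give $d_w\le8\sqrt\Phi<\epsilon/2$ for some $w$, a contradiction. So these lines accept $\tilde f$ with probability at most $0.01$. They use $2M$ fresh examples, and $f$ and $\tilde f$ agree on all of them except with probability at most $62M/N<0.01$.
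\end{proof}

\section{A Tester for General RI Distributions}\label{sec:general}

It remains to find a good frame when $f$ is a halfspace. The next three subsections choose $v$, $s$, and $r_0$ in turn. Every call to a subroutine uses fresh examples.

\subsection{Finding the Direction}

Let $f=h_{w,t}$ with $t\ge0$. In this subsection all slice parameters refer to the threshold $t$.

\begin{definition}[Accurate Directions]
A finite radius $r_0$ is \emph{admissible} if $\bP[f(x)=1,\norm x\le r_0]\ge b\epsilon/4$; this forces $r_0>t$. A unit vector $v$ is \emph{$K_0$-accurate} if $\dist(h_{v,t},f)\le K_0\theta$ and (G2) holds for every admissible $r_0$.
\end{definition}

Note that (G2) does not involve $s$.

\begin{algorithm}[H]
\caption{\textsc{Find-Directions}$(\mu,f,\epsilon)$}
\begin{algorithmic}[1]
\If{$\theta=1$} \Return one arbitrary unit vector
\EndIf
\State Draw $N=K_3m$ examples
\State $v_1\gets$ the unit normal of their support vector machine, pointing to the side labelled $1$
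\State $x^*\gets$ the point of least norm in the convex hull of the examples labelled $1$
\State \Return $v_1$ and $v_2=x^*/\norm{x^*}$, using an arbitrary unit vector for any that is undefined
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:direction}
There are absolute constants $K_0,K_3\ge1$ such that, with probability at least $0.98$, one of the returned vectors is $K_0$-accurate.
\end{lemma}

\begin{proof}
If $\theta=1$, then every unit vector is $O(1)$-accurate by Proposition \ref{prop:slice}(a). So assume $\theta<1$, in which case $N\ge K_3n/\theta$. Let $\gamma_i$ be the angle between $v_i$ and $w$. We show that the vector with the smaller angle $\gamma=\min\{\gamma_1,\gamma_2\}$ is accurate.

By Theorem \ref{thm:svm}, with probability at least $0.99$ the learned halfspace $h$ is $\theta$-close to $f$. The halfspaces $h$ and $h_{v_1,t}$ are nested and $\bE h_{v_1,t}=\bE f$, so $\dist(h,h_{v_1,t})=|\bE h-\bE f|\le\theta$. Thus $\dist(h_{v_1,t},f)\le2\theta$. Since $\gamma\le\gamma_1$, Proposition \ref{prop:wedge}(b) gives
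\begin{equation}\label{eq:first}
\bE\big[\sigma\min\{\gamma,\ell\}\ind{\norm x>t}\big]\lesssim\theta\,.
\end{equation}
By the same proposition, this implies the distance condition for accuracy. If $t=0$, then $L=0$ and \eqref{eq:first} also implies (G2). If no radius is admissible, there is nothing more to prove.

So let $t>0$, and let $r_*$ be the least admissible radius, which exists by right continuity. Put $L_*=L(r_*)$ and $\bar L(x)=L(\max\{\norm x,r_*\})$. Let $B\ge\pi$ be a constant to be chosen. By continuity there is $\gamma_*>0$ with
\begin{equation}\label{eq:gammastar}
\bE\big[f\cdot(\gamma_*^2\bar L^2-B^2)_+\big]=B^2\theta\,.
\end{equation}
We claim that $\gamma_2\le\gamma_*$ with probability at least $0.99$. To prove this, we exhibit a short vector in the convex hull.

Define $\lambda=f\bar L^2\,\ind{\gamma_*\bar L\ge B}$ and $\Lambda=\bE\lambda$. Equation \eqref{eq:gammastar} forces $\gamma_*L_*>B$, so $\lambda=L_*^2$ wherever $f=1$ and $\norm x\le r_*$. Therefore
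\[
\lambda\le L_*^2\le\frac{4\Lambda}{b\epsilon},\qquad\Lambda\ge\frac{B^2\theta}{\gamma_*^2},\qquad\bP[\lambda>0]\le\frac{\gamma_*^2\Lambda}{B^2}\,.
\]
By the first bound and Chebyshev's inequality, $\sum_i\lambda(x_i)\ge N\Lambda/2$ except with probability at most $16/(Nb\epsilon)$. This is at most $0.005$ for large $K_3$.

Where $f=1$ we have $\lambda\le L^2$. Also, Proposition \ref{prop:slice}(c) gives $\bE_r[Z\mid Z>0]\lesssim1/L$. Hence
\[
\bE\big[\lambda\cdot(\inn{w,x}/t-1)\big]=\bE[\lambda Z/L]\lesssim\bP[\lambda>0]\le\gamma_*^2\Lambda/B^2\,.
\]
Let $x^\perp$ be the component of $x$ orthogonal to $w$. Where $f=1$ we have $\norm{x^\perp}^2\le nt^2/L^2$, and $\bE[\lambda x^\perp]=0$ by symmetry. Hence
\[
\bE\Big\|\sum_i\lambda(x_i)x_i^\perp\Big\|^2=N\,\bE\big[\lambda^2\norm{x^\perp}^2\big]\le Nnt^2\Lambda\,.
\]
Apply Markov's inequality to the last two displays. With probability at least $0.99$ in all, the point $\bar x=\sum_i\lambda(x_i)x_i/\sum_i\lambda(x_i)$ is defined and satisfies
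\[
\frac{\inn{w,\bar x}}t-1\lesssim\frac{\gamma_*^2}{B^2},\qquad\frac{\norm{\bar x^\perp}^2}{t^2}\lesssim\frac n{N\Lambda}\le\frac{\gamma_*^2}{B^2}\,,
\]
with constants independent of $B$. Both $\bar x$ and $x^*$ lie in the convex hull of the positive examples, so their inner products with $w$ exceed $t$. Thus $\gamma_2<\pi/2$ and
\[
1+\frac{\gamma_2^2}2\le\frac1{\cos\gamma_2}\le\frac{\norm{x^*}}t\le\frac{\norm{\bar x}}t\le\frac{\inn{w,\bar x}}t+\frac{\norm{\bar x^\perp}^2}{2t^2}\le1+O\Big(\frac{\gamma_*^2}{B^2}\Big)\,.
\]
Fixing $B$ to be a large absolute constant proves the claim.

Now suppose $\gamma\le\gamma_*$, and consider a radius $r\ge r_*$, where $\bar L=L$.

\textbf{Case 1:} $\gamma L\le2B$. Then $\gamma/\ell\le\pi+2B$, so $\gamma\sigma(1+\gamma L)\lesssim\sigma\min\{\gamma,\ell\}$.

\textbf{Case 2:} $\gamma L>2B$. Then $L>2$, so $\sigma\lesssim L\,\bE_r f$ by Proposition \ref{prop:slice}(c). Hence
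\[
\gamma\sigma(1+\gamma L)\lesssim\gamma^2L^2\,\bE_rf\lesssim(\gamma_*^2L^2-B^2)_+\,\bE_rf\,.
\]
Integrating over $r\ge r_*$ and applying \eqref{eq:first} and \eqref{eq:gammastar} proves (G2) for every admissible radius.
\end{proof}

From now on $K_0$ is the constant of Lemma \ref{lem:direction}. Let $c_0$ be a sufficiently small absolute constant, at most the one that Theorem \ref{thm:frame} provides for $K_0$. Put $\eta=c_0\epsilon^2/\theta$, and note that $\eta\le c_0\epsilon$.

\subsection{Finding the Threshold}

We choose $s$ by matching the numbers of positive labels that $h_{v,s}$ and $f$ give to one sample. Using the same points for both counts makes the variance proportional to $\theta$.

\begin{algorithm}[H]
\caption{\textsc{Find-Threshold}$(\mu,f,v,\epsilon)$}
\begin{algorithmic}[1]
\State Draw $N=K_4m$ examples
\State \Return $s=\min\{a\ge0:\sum_ih_{v,a}(x_i)\le\sum_if(x_i)\}$
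\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:threshold}
There is an absolute constant $K_4$ such that, if $f=h_{w,t}$ with $t\ge0$ and $\dist(h_{v,t},f)\le K_0\theta$, then with probability at least $0.99$,
\[
\dist(h_{w,s},h_{w,t})=\dist(h_{v,s},h_{v,t})\le\eta\,.
\]
\end{lemma}

\begin{proof}
The function $q(a)=\bE h_{v,a}$ is continuous and nonincreasing on $[0,\infty)$ and tends to $0$. Both distances equal $|q(s)-q(t)|$, and $\bE f=q(t)$.

The event $q(s)>q(t)+\eta$ is possible only if $q(a)=q(t)+\eta$ for some $a\ge0$. It then implies $s<a$, and so $\sum_i(h_{v,a}-f)(x_i)\le0$. Each summand has mean $\eta$ and second moment at most $K_0\theta+\eta$. By Chebyshev's inequality, the event has probability at most $(K_0\theta+\eta)/(N\eta^2)$.

Likewise, $q(s)<q(t)-\eta$ is possible only if $q(a)=q(t)-\eta$ for some $a\ge0$. It implies $s>a$, so the sum is positive although each summand has mean $-\eta$. The same bound applies. By \eqref{eq:params}, the total failure probability is $O(K_0/(c_0^2K_4))$.
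\end{proof}

\subsection{Finding the Important Radii}

\begin{algorithm}[H]
\caption{\textsc{Find-Pivot}$(\mu,f,v,s,\epsilon)$}
\begin{algorithmic}[1]
\State Draw $k=\lceil20/\epsilon\rceil$ examples
\State \Return $r_0=\min\{\norm{x_i}:f(x_i)\ne h_{v,s}(x_i)\}$, or $r_0=\infty$ if this set is empty
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pivot}
Let $f$ be any function, and for an interval $I$ write $\nu(I)=\bP[f(x)\ne h_{v,s}(x),\ \norm x\in I]$. Each of the following holds with probability at least $0.99$:
\begin{enumerate}
\item $\nu[0,r_0)\le\epsilon/4$;
\item either $r_0=\infty$, or both $\nu[0,r_0]$ and $\nu[r_0,\infty)$ are at least $b\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1=\sup\{r:\nu[0,r)\le\epsilon/4\}$, so that $\nu[0,r_1)\le\epsilon/4$. If $r_1=\infty$, the first statement always holds. Otherwise $\nu[0,r_1]\ge\epsilon/4$, and $\bP[r_0>r_1]\le e^{-k\epsilon/4}<0.01$.

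The radii $r$ with $\nu[0,r]<b\epsilon$ form an interval of $\nu$-measure at most $b\epsilon$, and so do the radii with $\nu[r,\infty)<b\epsilon$. By the union bound, $r_0$ lies in one of these intervals with probability at most $2kb\epsilon<0.01$.
\end{proof}

\subsection{The \textsc{RI-Tester} Algorithm}

\begin{algorithm}[H]
\caption{\textsc{RI-Tester}$(\mu,f,\epsilon)$}
\begin{algorithmic}[1]
\For{$f'\in\{f,1-f\}$ and each $v$ returned by $\textsc{Find-Directions}(\mu,f',\epsilon)$}
\State $s\gets\textsc{Find-Threshold}(\mu,f',v,\epsilon)$
\State $r_0\gets\textsc{Find-Pivot}(\mu,f',v,s,\epsilon)$
\If{$r_0=\infty$} \textbf{accept}
\EndIf
\If{$r_0>s$ and $\textsc{Frame-Tester}(\mu,f',(v,s,r_0),\epsilon)$ accepts} \textbf{accept}
\EndIf
\EndFor
\State \textbf{reject}
\end{algorithmic}
\end{algorithm}

\textbf{Theorem \ref{thm:upper} (restated).} \emph{For all $n\ge1$ and $\epsilon\in(0,1/2)$, halfspaces can be $\epsilon$-tested over an unknown RI distribution with $O(m)$ random examples.}

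\begin{proof}
Halfspaces can be tested over any distribution with $O(n/\epsilon)$ examples \cite[Theorem 1.1]{CFHPS26}, and this is $O(m)$ when $n<n_0$. For $n\ge n_0$ we use \textsc{RI-Tester}. Its loop runs at most four times, and each subroutine draws $O(m)$ examples.

\textbf{Completeness:} Since both $f$ and $1-f$ are tried, we may assume $f=h_{w,t}$ with $t\ge0$. With probability at least $0.96$, there is an iteration in which $v$ is $K_0$-accurate and the conclusions of Lemma \ref{lem:threshold} and Lemma \ref{lem:pivot}(2) hold. If $r_0=\infty$ the algorithm accepts, so assume $r_0$ is finite. We check that $(v,s,r_0)$ is a good frame. Conditions (G3) and (G4) are given by those two lemmas.

\emph{Condition (G2).} For $c_0\le b/2$,
\begin{equation}\label{eq:inner}
\bP[f(x)\ne h_{v,t}(x),\ \norm x\le r_0]\ge b\epsilon-\eta\ge b\epsilon/2\,.
\end{equation}
By rotation invariance, the left side is at most $2\bP[f(x)=1,\norm x\le r_0]$. So $r_0$ is admissible, and (G2) holds because $v$ is accurate.

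\emph{Condition (G1).} Compare \eqref{eq:inner} with $\dist(h_{v,s},h_{v,t})\le c_0\epsilon$. By averaging, some radius $r\in(t,r_0]$ satisfies
\[
\dist_r(h_{v,s},h_{v,t})\le(2c_0/b)\,\dist_r(f,h_{v,t})\,.
\]
By Propositions \ref{prop:slice}(b) and \ref{prop:wedge}(b), at this radius
\[
\min\{|s-t|/\rho_t,\ \ell_t\}\lesssim(c_0/b)\min\{\gamma,\ell_t\}\,.
\]
For small $c_0$ this forces $|s-t|\le\frac1{100}\rho_t\min\{\gamma,\ell_t\}$. The right side is nondecreasing in the radius, so (G1) holds. At radius $r_0$ it gives $|s^2-t^2|\le\rho_t^2/50<r_0^2-t^2$. Hence $r_0>s$, and the triple is indeed a frame.

\emph{Condition (G5).} Suppose $\theta=1$, so that $\epsilon\ge n^{-1/4}$. A point with $\norm x<2s$ at which $h_{v,s}$ or $h_{w,s}$ equals $1$ has inner product more than $\norm x/2$ with $v$ or $w$. By Chebyshev's inequality, such points have measure at most $8/n$. So once $s$ satisfies Lemma \ref{lem:threshold}, \textsc{Find-Pivot} returns $r_0<2s$ with probability at most $k(\eta+8/n)$. This is at most $0.01$ for small $c_0$ and large $n_0$.

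By Theorem \ref{thm:frame}, the algorithm accepts with probability at least $0.96-0.01-0.02>2/3$.

\textbf{Soundness:} If $f$ is $\epsilon$-far from all halfspaces, then so is $1-f$. Consider one iteration. With probability at least $0.99$, the first statement of Lemma \ref{lem:pivot} holds, and then $r_0<\infty$. It remains to bound the probability that \textsc{Frame-Tester} accepts. This is at most $0.02$ by Lemma \ref{lem:inner} below and Theorem \ref{thm:frame}, applied as described after that lemma. So the algorithm accepts with probability at most $4\cdot0.03<1/3$.
\end{proof}

The remaining point is that \textsc{Find-Pivot} compares $f$ with $h_0$ inside radius $r_0$, whereas \textsc{Frame-Tester} compares $f$ with a possibly different halfspace outside. The next lemma joins the two comparisons. It uses a fixed rescaling of the distance parameter, and one further check that we include in line 5 of \textsc{RI-Tester}. Both are specified here.

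\subsection{Checking the Inner Region}\label{sec:inner}

Let $\mathcal I=\{x:\norm x<r_0\}$ be the complement of $\mathcal O$. For a unit vector $u$ at angle $\gamma$ from $v$, write
\[
I(\gamma)=\bP[x\in\mathcal I,\ h_{u,s}(x)\ne h_0(x)]\,.
\]
This depends only on $\gamma$ and is continuous. On a sphere of radius $r>s$, Proposition \ref{prop:wedge}(b) says that the integrand is $\asymp\sigma\min\{\gamma,\ell\}$. Consequently
\begin{equation}\label{eq:doubling}
\gamma'\le a\gamma\ \text{ and }\ a\ge1\quad\Longrightarrow\quad I(\gamma')\lesssim a\,I(\gamma)\,.
\end{equation}
So it suffices to estimate the angle between $\cc$ and $v$ up to a constant factor, and then to estimate $I$ at that angle.

\begin{algorithm}[H]
\caption{\textsc{Check-Inner}$(\mu,f,F,\epsilon)$}
\begin{algorithmic}[1]
\State Draw $M=K_2m$ examples, and let $\widehat A,\widehat P$ be the empirical means of $A,Q$
\If{$\widehat P\le0$} \textbf{reject}
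\EndIf
\State $\widehat\gamma\gets\min\{\pi,(\widehat A/\widehat P)^{1/2}\}$; let $u$ be any unit vector at angle $\widehat\gamma$ from $v$
\State Draw $\lceil1000/\epsilon\rceil$ points, and let $\widehat I$ be the fraction that lie in $\mathcal I$ and have $h_{u,s}\ne h_0$
\State \textbf{accept} if $\widehat I\le K_5\epsilon$; otherwise \textbf{reject}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inner}
For suitable absolute constants $K_5,K_6\ge1$, with $K_2$ large enough and $c_0$ small enough, the following hold for every frame $F$ and function $f$ such that $\bP[x\in\mathcal I,\ f\ne h_0]\le\epsilon/4$ and $\bE|\Delta|\ge b\epsilon$.
\begin{enumerate}
\item If $f=h_{w,t}$ with $t\ge0$ and $F$ is good for $f$, then \textsc{Check-Inner} accepts with probability at least $0.98$.
\item If $f$ is $K_6\epsilon$-far from all halfspaces, then \textsc{Frame-Tester} and \textsc{Check-Inner} both accept with probability at most $0.03$.
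\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an estimate used in both parts. Suppose $f$ is $\tau$-regular at scale $\Gamma$ with $\tau=O(K_1\theta)$, that $\bE|\Delta|\ge b\epsilon$, and that $D\le3P$. As in Lemma \ref{lem:estimate}, $D+P\lesssim\tau/\Gamma$, so \eqref{eq:gap} with $w=v$ gives $\bE A\gtrsim\epsilon^2\Gamma/\tau$. Hence $\Var\widehat A\le\tau\Gamma^2/M\lesssim(\bE A)^2\tau^3/(\epsilon^4M)$. The proof of that lemma gives the same relative bound for $\widehat P$. So for large $K_2$, with probability at least $0.99$ both estimates are within a factor $2$ of their means. Since $\bE A\le2P$, we then have
\begin{equation}\label{eq:anglehat}
\widehat\gamma^2\asymp\bE A/P\,.
\end{equation}

\textbf{Completeness:} The proof of Theorem \ref{thm:frame} shows that $f$ meets the conditions for \eqref{eq:anglehat}, and that $P\asymp D$. Let $\gamma$ be the angle between $v$ and $w$. By the triangle inequality,
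\[
\bE A\le\bE_{\mathcal O}\big[|h_{w,s}-h_0||Z_v|\big]+\bE_{\mathcal O}\big[|f-h_{w,s}||Z_v|\big]\,.
\]
Identity \eqref{eq:identity}, applied to the function $h_{w,s}$, shows that the first term is $D(1-\cos\gamma)\le D\gamma^2$. For the second term, use coordinates $Z,\xi$ based at $(w,s)$. Where $f\ne h_{w,s}$, \eqref{eq:close} gives $|Z|\le\min\{\gamma,\ell\}/50$, and so $|Z_v|\le\gamma+\gamma^2L+\gamma|\xi|$. Given such a value of $Z$, we have $\bE[\xi^2\mid Z]=1-(2LZ+Z^2)/(n-1)\le2$, and the density of $Z$ is at most $2\sigma$. So each sphere contributes $O(\sigma\min\{\gamma,\ell\}(\gamma+\gamma^2L))=O(\sigma\gamma^2)$. Thus $\bE A\lesssim\gamma^2P$, and \eqref{eq:anglehat} gives $\widehat\gamma\lesssim\gamma$.

By the hypothesis and (G3), $I(\gamma)\le\epsilon/4+\eta\le\epsilon$. So $I(\widehat\gamma)\lesssim\epsilon$ by \eqref{eq:doubling}. For a large absolute constant $K_5$, Markov's inequality shows that line 5 accepts with probability at least $0.99$.

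\textbf{Soundness:} Suppose \textsc{Frame-Tester} accepts with probability more than $0.03$. As in the proof of Theorem \ref{thm:frame}, there is an $O(K_1\theta)$-regular $\tilde f$ with $\dist(f,\tilde f)\le31/(10^4M)\le\epsilon/4$, and lines 4 and 5 of that algorithm accept $\tilde f$ with probability more than $0.02$. From here on $A,\cc,D,P,\Phi$ refer to $\tilde f$. Since $f$ is $\epsilon$-far from $h_0$, we have $\bE_{\mathcal O}|\tilde f-h_0|\ge\epsilon/2$. So Lemma \ref{lem:estimate} applies, and it implies $D\le3P$ and $\Phi\le3\epsilon^2/2000$.

Choose $w$ with $\inn{\cc,w}=\norm\cc$. The proof of Theorem \ref{thm:gap} gives $\bE_{\mathcal O}|\tilde f-h_{w,s}|\le8\sqrt\Phi<\epsilon/2$. Let $\gamma$ be the angle between $v$ and $w$. Then
\[
K_6\epsilon\le\dist(f,h_{w,s})\le3\epsilon/4+\epsilon/4+I(\gamma)\,,
\]
so $I(\gamma)\ge(K_6-1)\epsilon$. Moreover $\bE A=P-\norm\cc\cos\gamma\ge P(1-(\cos\gamma)_+)\gtrsim P\gamma^2$.

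The $M$ examples in line 1 of \textsc{Check-Inner} have the same labels under $f$ and $\tilde f$ except with probability at most $0.004$. So by \eqref{eq:anglehat}, with probability at least $0.98$ we have $\gamma\lesssim\widehat\gamma$. By \eqref{eq:doubling}, $I(\widehat\gamma)\ge2K_5\epsilon$ when $K_6$ is large enough. Chebyshev's inequality then shows that line 5 accepts with probability at most $0.002$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:upper}]
In the final algorithm, line 5 of \textsc{RI-Tester} accepts only if \textsc{Check-Inner} accepts as well. This costs $O(m)$ more examples.

For a halfspace, the completeness argument above can now fail in two further ways: Lemma \ref{lem:pivot}(1) may fail, or \textsc{Check-Inner} may reject. So the acceptance probability is at least $0.93-0.01-0.02=0.9$.

Let $f$ be $K_6\epsilon$-far from all halfspaces. In each iteration, both statements of Lemma \ref{lem:pivot} hold with probability at least $0.98$. In that case $r_0<\infty$, and either $r_0\le s$ or Lemma \ref{lem:inner}(2) applies. With these additional failure events counted, the final soundness bound is $4(0.02+0.03)<1/3$.

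Running the algorithm with $\epsilon/K_6$ in place of $\epsilon$ therefore gives an $\epsilon$-tester, and it changes $m$ by at most the constant factor $K_6^2$.
\end{proof}

\section{A Lower Bound for the Gaussian}\label{sec:lower}

In this section $\mu=\cN(0,I_n)$, and the notation is independent of \S\S\ref{sec:centers}--\ref{sec:general}.

\subsection{From Noisy Labels to Functions}

A measurable $p:\bR^n\to[0,1]$ defines \emph{noisy examples}, in which $x$ is independently labelled $1$ with probability $p(x)$. Write $\noise(p)=\bE\min\{p,1-p\}$. The following reduction is standard.

\begin{lemma}\label{lem:noisy}
Let $h$ be a random halfspace, and let $p$ be random with $\bP[\noise(p)>\epsilon]\ge0.9$. Suppose that $k$ examples of $h$ and $k$ noisy examples of $p$ are within total variation distance $0.1$. Then every $\epsilon$-tester uses more than $k$ examples.
\end{lemma}

\begin{proof}
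Suppose a tester uses $k$ examples, and fix $p$ with $\noise(p)>\epsilon$. Partition $\bR^n$ into $J$ cells of equal measure. Give each cell $j$ an independent uniform $U_j\in[0,1]$, and set $f(x)=\ind{U_j\le p(x)}$ on that cell.

The distance from $f$ to a fixed halfspace has mean at least $\noise(p)$ and variance at most $1/J$. Under the Gaussian, halfspaces have a finite net at every positive distance. So as $J\to\infty$, the probability that $f$ is $\epsilon$-far from all halfspaces tends to $1$. So does the probability that the $k$ points lie in distinct cells, in which case their labels are distributed as noisy labels. Hence the tester accepts noisy examples of $p$ with probability at most $1/3$.

For random $p$, it therefore accepts with probability at most $1/3+0.1$. It accepts $h$ with probability at least $2/3$, which contradicts the bound on the total variation distance.
\end{proof}

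\subsection{Large Distances}

\begin{lemma}\label{lem:large}
For $n\ge n_0$ and $\epsilon<1/2$, every $\epsilon$-tester uses $\Omega(\min\{n,\sqrt n/\epsilon^2\})$ examples.
\end{lemma}

\begin{proof}
Let $w\sim\cN(0,I_n/n)$ and $\alpha=\min\{1,16\epsilon\}$. The halfspace is $\ind{\inn{w,x}>0}$. The noisy label is $\ind{\sqrt{1-\alpha^2}\inn{w,x}+\alpha z>0}$, with a fresh $z\sim\cN(0,1)$ for each example. If $\alpha=1$, the noise is $1/2$. Otherwise, on the event $\norm w\le2$, which has probability at least $0.9$, the noise is
\[
\frac1\pi\arctan\frac\alpha{\norm w\sqrt{1-\alpha^2}}\ge\frac\alpha8>\epsilon\,.
\]

Let $k\le n/100$, let $X$ be the $k\times n$ matrix of sample points, and put $G=XX^\top/n$. Given $X$, the two label vectors are the sign patterns of $\cN(0,G)$ and $\cN(0,(1-\alpha^2)G+\alpha^2I)$. By Theorem \ref{thm:matrix}, the spectrum of $G$ lies in $[1/2,2]$ with probability at least $0.99$. On that event the eigenvalues $\lambda_i$ of $\alpha^2(G^{-1}-I)$ are at least $-1/2$. The Kullback--Leibler divergence of the second Gaussian from the first is then
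\[
\frac12\sum_i\big(\lambda_i-\ln(1+\lambda_i)\big)\le\frac12\sum_i\lambda_i^2\le2\alpha^4\tr\big((G-I)^2\big)\,.
\]
We have $\bE\tr((G-I)^2)=k(k+1)/n$. By Pinsker's inequality, the total variation distance is at most $0.01+\alpha^2\sqrt{k(k+1)/n}$. This is below $0.1$ when $k$ is at most a small multiple of $\sqrt n/\epsilon^2$. Now apply Lemma \ref{lem:noisy}.
\end{proof}

\subsection{Small Distances}

With more than $n$ examples the matrix $G$ is singular, and the previous argument fails. We instead choose the normal vector close to a known direction and add noise only near the hyperplane, so that fewer than $n$ examples receive noise. The remaining examples still constrain the normal vector. By selecting the noisy examples through a smooth cutoff, we make these constraints smooth. The calculation is simplest in a periodic model.

Define $\psi:[0,\infty)\to[0,1]$ to be $1$ on $[0,1]$, to be $0$ on $[2,\infty)$, and
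\[
\psi(a)=\frac{(2-a)^4}{(2-a)^4+(a-1)^4}\qquad\text{for }1\le a\le2\,.
\]
For $T\ge10$, let $\sq$ be the $2T$-periodic function that equals $0$ on $(-T,0]$ and $1$ on $(0,T]$. Define
\[
\psi_*(a)=\psi\Big(\min_{j\in\mathbb Z}|a-jT|\Big),\qquad\psi_1=(1-\psi_*)\sq,\qquad\psi_0=(1-\psi_*)(1-\sq)\,.
\]
These three functions sum to $1$ and are twice continuously differentiable. Each vanishes to order four at the ends of its support, so
\begin{equation}\label{eq:smooth}
(\psi_o')^2+(\psi_o'')^2\lesssim\psi_o\qquad\text{for }o\in\{*,0,1\}\,.
\end{equation}

\begin{definition}[Periodic Samples]
Let $d=n-1$, $N=\lfloor Td/128\rfloor$, and $\alpha>0$. Draw $w\sim\cN(0,I_d/d)$. Independently for each $i\le N$, draw $t_i$ uniformly from $[-T,T)$, $x_i\sim\cN(0,I_d)$, and $z_i\sim\cN(0,1)$. Put $V_i=t_i+\inn{w,x_i}$, and draw a \emph{type} $o_i\in\{*,0,1\}$ with probabilities $\psi_o(V_i)$. The \emph{clean} sample labels each $(t_i,x_i)$ by $\sq(V_i)$. The \emph{noisy} sample is the same, except that points of type $*$ are labelled by $\sq(V_i+\alpha z_i)$.
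\end{definition}

We postpone the proof of the next lemma to \S\ref{sec:periodic}.

\begin{lemma}\label{lem:periodic}
For $n\ge n_0$ and all $T\ge10$, the clean and noisy periodic samples are within total variation distance $0.02+O(\alpha^2\sqrt d)$.
\end{lemma}

\begin{lemma}\label{lem:small}
There is a constant $c_1\in(0,1)$ such that, for $n\ge n_0$ and $\epsilon\le c_1n^{-1/4}$, every $\epsilon$-tester uses $\Omega(n^{3/4}/\epsilon)$ examples.
\end{lemma}

\begin{proof}
Write points of $\bR^n$ as $(x_0,x)$ with $x\in\bR^d$. Let $\alpha,\beta\in(0,1]$, draw $w\sim\cN(0,I_d/d)$, and put $V=x_0/\beta+\inn{w,x}$. The halfspace is $\ind{V>0}$. The noisy label is $\ind{V+\alpha z>0}$ with probability $\psi(|V|)$, and $\ind{V>0}$ otherwise.

A label is flipped with probability at most $1/2$ everywhere, and with probability $\Omega(1)$ when $|V|\le\alpha$. With probability at least $0.9$ we have $\norm w\le2$. Given such a $w$, the variable $V$ is a centered Gaussian with variance in $[1,5/\beta^2]$, so the noise is at least $c_2\alpha\beta$ for an absolute constant $c_2>0$. Take $\alpha=c_3d^{-1/4}$, with $c_3$ small enough that the bound in Lemma \ref{lem:periodic} is at most $0.05$. Take $\beta=2\epsilon/(c_2\alpha)$, which is at most $1$ when $c_1$ is small. The noise is then at least $2\epsilon$.

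We simulate these examples from a periodic sample. Keep example $i$ with probability $e^{-\beta^2t_i^2/2}$, and map it to $(\beta t_i,x_i)$ with the same label. The number kept is binomial, and as $T\to\infty$ its mean tends to $\sqrt{\pi/2}\cdot d/(128\beta)$. So for large $T$, at least $k=\lfloor d/(256\beta)\rfloor$ examples are kept, except with probability $O(1/d)\le0.01$.

Given $w$ and the set of kept indices, the kept points are independent standard Gaussians conditioned on $|x_0|\le\beta T$. The periodic labelling rules agree with the rules above whenever $|V|$ and $|V+\alpha z|$ are less than $T/2$. Letting $T\to\infty$, we conclude that $k$ examples of the halfspace and $k$ noisy examples are within total variation distance $0.05+2\cdot0.01$. Since $d/\beta\asymp n^{3/4}/\epsilon$, Lemma \ref{lem:noisy} completes the proof.
\end{proof}

\textbf{Theorem \ref{thm:lower} (restated).} \emph{For all $n\ge1$ and $\epsilon\in(0,1/2)$, every $\epsilon$-tester for halfspaces over $\cN(0,I_n)$ uses $\Omega(m)$ random examples.}

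\begin{proof}
Suppose $n\ge n_0$. If $\epsilon\le c_1n^{-1/4}$, use Lemma \ref{lem:small}. Otherwise $n\ge c_1^2\sqrt n/\epsilon^2$, and Lemma \ref{lem:large} gives $\Omega(\sqrt n/\epsilon^2)$.

If $n<n_0$, then $m=O(1/\epsilon)$. Flip each label of a fixed halfspace with probability $\min\{2\epsilon,1/2\}$. This changes the distribution of $k$ examples by at most $2\epsilon k$ in total variation, so Lemma \ref{lem:noisy} gives $\Omega(1/\epsilon)$.
\end{proof}

\subsection{Proof for the Periodic Model}\label{sec:periodic}

\begin{proof}[Proof of Lemma \ref{lem:periodic}]
We reveal the types, which can only increase the distance. Let $X$ be the matrix with rows $x_i$, let $S=\{i:o_i=*\}$, and let $X_S$ consist of the rows in $S$.

The offsets $t_i$ are uniform over a period. So $w$, $X$, and the $N$ pairs $(V_i\bmod2T,\,o_i)$ are mutually independent. Given $o_i$, the variable $V_i\bmod2T$ has density proportional to $\psi_{o_i}$. Put
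\[
a_i=\frac{\psi_{o_i}'(V_i)}{\psi_{o_i}(V_i)},\qquad b_i=\frac{\psi_{o_i}''(V_i)}{\psi_{o_i}(V_i)},\qquad\nu_i=\begin{cases}1&i\in S,\\1/T&i\notin S.\end{cases}
\]
Over one period, $\int\psi_*\in[4,8]$ and $\int\psi_0=\int\psi_1\ge T-4$. The derivatives $\psi_o',\psi_o''$ integrate to zero over a period, and within it they vanish outside a set of length $4$. With \eqref{eq:smooth}, this gives
\begin{equation}\label{eq:scores}
\bE[a_i\mid o_i]=\bE[b_i\mid o_i]=0,\qquad\bE[a_i^2+b_i^2\mid o_i]\lesssim\nu_i\,.
\end{equation}

\emph{A typical event.} Let $J=\sum_i\nu_ix_ix_i^\top$. For a large constant $C$, let $\mathcal E$ be the event that
\begin{itemize}
\item $|S|\le d/16$, and all $|S|$ singular values of $X_S$ lie in $[\sqrt d/2,\,3\sqrt d/2]$; and
\item $\norm J\le Cd$ and $\sum_i\nu_i\norm{x_i}^4\le Cd^3$.
\end{itemize}
This event depends only on $(X,o)$. The variable $|S|$ is binomial with mean at most $4N/T\le d/32$, and $S$ is independent of $X$. By Chebyshev's inequality and Theorem \ref{thm:matrix}, the first condition fails with probability $O(1/d)$. Also
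\[
\bE\norm J\le\bE\norm{X_S}^2+\frac{\bE\norm X^2}T\lesssim d,\qquad\bE\sum_i\nu_i\norm{x_i}^4\lesssim\frac NT\,d^2\le d^3\,.
\]
By Markov's inequality, $\bP[\mathcal E]\ge0.98$.

\emph{Moving the noise into $w$.} The joint distribution of $(w,X,t,o)$ is the same in both models. Fix $(X,t,o)$ satisfying $\mathcal E$. The conditional density of $w$ is
\[
\varphi(w)\ \propto\ e^{-d\norm w^2/2}\prod_i\psi_{o_i}(t_i+\inn{w,x_i})\,.
\]
Outside $S$, the label is $o_i$ in both models. Let $W=X_S^\top(X_SX_S^\top)^{-1}$ and $H=WW^\top$, with $H=0$ if $S$ is empty. Then $X_SW=I$ and $\norm H\le4/d$. On $S$, the clean and noisy label vectors are
\[
\sq(t_S+X_Sw)\qquad\text{and}\qquad\sq\big(t_S+X_S(w+\alpha Wz_S)\big)\,.
\]
These are the same function, applied to a draw from $\varphi$ in the first case and from $\varphi*\cN(0,\alpha^2H)$ in the second.

The density $\varphi$ is twice continuously differentiable, and it and its first two derivatives decay rapidly. So it obeys the heat equation
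\[
\frac\partial{\partial a}\big(\varphi*\cN(0,aH)\big)=\frac12\tr(H\nabla^2\varphi)*\cN(0,aH)\,.
\]
Convolution with a probability measure does not increase the $L^1$ norm. Hence the conditional total variation distance is at most
\[
\alpha^2\int|\tr(H\nabla^2\varphi)|=\alpha^2\,\bE\big[\,|R|\ \big|\ X,t,o\big],\qquad\text{where }R=\frac{\tr(H\nabla^2\varphi(w))}{\varphi(w)}\,.
\]
Here we used that $\nabla^2\varphi$ vanishes wherever $\varphi$ does, by \eqref{eq:smooth}. It remains to show that $\bE[R^2\mid X,o]\lesssim d$ on $\mathcal E$.

\emph{The second moment.} Differentiating the product gives $R=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=d^2w^\top Hw-d\tr H,&R_2&=-2d\sum_ia_i\,x_i^\top Hw,\\
R_3&=\sum_ib_i\,x_i^\top Hx_i,&R_4&=\sum_{i\ne j}a_ia_j\,x_i^\top Hx_j\,.
\end{align*}
Now condition on $(X,o)$ but not on $t$. Then $H$ is fixed, $w\sim\cN(0,I_d/d)$, and the pairs $(a_i,b_i)$ are independent of one another and of $w$. By \eqref{eq:scores},
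\begin{align*}
\bE R_1^2&=2d^2\tr H^2,&\bE R_2^2&\lesssim d\sum_i\nu_i\norm{Hx_i}^2=d\tr(HJH),\\
\bE R_3^2&\lesssim\norm H^2\sum_i\nu_i\norm{x_i}^4,&\bE R_4^2&\lesssim\sum_{i,j}\nu_i\nu_j(x_i^\top Hx_j)^2=\tr(HJHJ)\,.
\end{align*}
The trace of a $d\times d$ matrix is at most $d$ times its norm. So on $\mathcal E$ each of these four quantities is $O(d)$, and the total variation distance is at most $0.02+O(\alpha^2\sqrt d)$.
\end{proof}

\appendix
\section{Appendix: Proofs of the Preliminaries}

On the sphere of radius $r$, the density of $\inn{w,x}$ at $a$ is $\kappa_n\sqrt{n-1}\,r^{-1}(1-a^2/r^2)_+^{(n-3)/2}$. The normalizing constant $\kappa_n$ tends to $(2\pi)^{-1/2}$, so $\kappa_n\le1$ for $n\ge n_0$. Substituting $a=t+\rho z$ gives
\begin{equation}\label{eq:density}
g(z)=\sigma\,\omega(z)_+^{(n-3)/2},\qquad\omega(z)=1-\frac{2Lz+z^2}{n-1},\qquad\sigma=\kappa_n\Big(1-\frac{t^2}{r^2}\Big)^{(n-2)/2}\,.
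\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:slice}]
(a) We have $(1-t^2/r^2)^{-1}=1+L^2/(n-1)$. Bernoulli's inequality gives $\sigma\le1/(1+L^2/4)$, which implies both bounds.

(b) From $1-a\le e^{-a}$ and $\frac12\le\frac{n-3}{n-1}\le1$, we get $g(z)\le\sigma e^{L|z|}$ for all $z$, and $g(z)\le\sigma e^{-Lz/2-z^2/4}$ for $z\ge0$. If $|z|\le\ell$, then $2Lz+z^2\le2$, and so $g(z)\ge\sigma(1-\frac2{n-1})^{(n-3)/2}\ge\sigma/e$.

(c) For $z\ge0$, the bound just proved gives $g(z)\le e^{1/4}\sigma e^{-z/(2\ell)}$. Integrating yields the upper bounds. The lower bound follows from (b).

(d) By symmetry the expectation is a multiple of $w$, with coefficient $\int_0^\infty(L+z)g(z)\,dz$. The integrand is the derivative of $-\sigma\,\omega(z)_+^{(n-1)/2}$, so the integral is $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wedge}]
Given $Z$, the component of $x/\rho$ orthogonal to $w$ is uniform on a sphere of squared radius $(n-1)\omega(Z)$. So $\xi=\sqrt{\omega(Z)}\,\xi_0$, where $\xi_0$ is independent of $Z$ and is a coordinate of a uniform point on the sphere of radius $\sqrt{n-1}$ in $\bR^{n-1}$. We have $\bE\xi_0^4\le3$. Since $\xi_0$ converges in distribution to $\cN(0,1)$, we also have $\bP[\xi_0\le-1]\ge0.1$ for $n\ge n_0$. Note that $|\xi|\le|\xi_0|$ when $Z>0$, and that
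\begin{equation}\label{eq:rotate}
\inn{v,x}/\rho=(L+Z)\cos\gamma+\xi\sin\gamma\,.
\end{equation}

(a) If $\gamma\ge\ell$, drop the factor $1-h_{v,s}$ and apply Proposition \ref{prop:slice}(c). If $\gamma<\ell$, then $\cos\gamma\ge1/2$ and $L(1-\cos\gamma)\le\gamma/2$. Where $h_{w,t}=1$ and $h_{v,s}=0$, the quantity \eqref{eq:rotate} is at most $L+\gamma$, and hence $0<Z\le\gamma(3+2|\xi_0|)$. Since $g\le\sigma$ on $[0,\infty)$, the expectation is $O(\sigma\gamma\,\bE(1+|\xi_0|)^3)=O(\sigma\gamma)$.

(b) By symmetry, the distance is $2\bE_r[h_{w,t}(1-h_{v,t})]$, so the upper bound follows from (a). For the lower bound, consider the event that $0<Z<\min\{\gamma,\ell\}/4$ and $\xi_0\le-1$. It has probability $\Omega(\sigma\min\{\gamma,\ell\})$ by Proposition \ref{prop:slice}(b), and it implies $\xi\le-1/2$. If $\gamma\le\pi/2$, then \eqref{eq:rotate} is at most $L+\gamma/4-\gamma/\pi<L$. If $\gamma>\pi/2$, it is at most $0$. In both cases $h_{w,t}=1$ and $h_{v,t}=0$.
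\end{proof}

\end{document}
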